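\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{defin}[teor]{Definition}

\DeclareMathOperator{\Max}{Max}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\nz}{\bullet}
\newcommand{\pow}[1]{\mathrm{pow}(#1)}

\title[The Golomb topology and powers of two]{The Golomb topology on the integers and the powers of two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, elementary proof of Spirito's theorem that the Golomb space of $\Z$ has no self-homeomorphisms besides $x\mapsto x$ and $x\mapsto-x$. The proof compares two adic topologies on the powers of $2$, and does not use primes in arithmetic progressions. We also reprove that the Golomb space distinguishes $\Z$ from every other Dedekind domain of algebraic numbers.
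\end{abstract}

\maketitle

\section{Introduction}
A \emph{coprime coset} of an integral domain $R$ is a set $a+I$, where $I$ is a nonzero ideal and $aR+I=R$. These sets induce a topology on $R^\nz:=R\setminus\{0\}$, and the resulting space $G(R)$ is the \emph{Golomb space} of $R$. The construction goes back to Brown \cite{brown} and Golomb \cite{golomb}, who worked on the set $\Z^+$ of positive integers. Homeomorphisms of these spaces were investigated by Banakh, Mioduszewski and Turek \cite{bmt} for $\Z^+$, and by Clark, Lebowitz-Lockard and Pollack \cite{clp} for domains.

Spirito \cite[Theorems 6.7 and 6.8]{spirito} proved that $x\mapsto x$ and $x\mapsto-x$ are the only self-homeomorphisms of $G(\Z)$, and that no other Dedekind domain of algebraic numbers has Golomb space homeomorphic to $G(\Z)$. He attaches to each prime $p$ a partially ordered set, formed by the $p$-adic closures of the sets of powers of the other primes, and computes it through Dirichlet's theorem on arithmetic progressions and the structure of the unit groups modulo $p^n$. From these ordered sets he reads off the exponents in the factorization of $x^2-1$, and he concludes by an induction on $|x|$ and a connectedness argument. Banakh, Spirito and Turek \cite{bst} simplified this method to prove that $\Z^+$ is rigid; their proof starts from \cite[Theorem 5.1]{bmt} and still requires the computation of the ordered sets. Analogous theorems hold for the coarser Kirch topology \cite{kirch,stelmakh}, and Meng \cite{meng}, who also uses Dirichlet's theorem, has extended rigidity to a family of topologies on $\Z^+$ containing both.

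In this paper, we prove Spirito's results without these ordered sets. The idea is to use two adic topologies at the same time. Call two numbers of the form $\pm2^n$ \emph{linked} if they are the $p$-adic and the $\ell$-adic limit of one sequence of such numbers. This relation is the congruence modulo a subgroup of finite index of $\langle-1,2\rangle$, and when $\ell$ is odd and $p$ divides $2^\ell-1$ it detects the exponent $n$ modulo $\ell$. It follows that a homeomorphism fixing $1$ fixes all powers of $2$, and then by density it fixes everything. The arithmetic needed for the self-homeomorphisms of $G(\Z)$ (Theorem \ref{teor:main}) amounts to the Chinese remainder theorem, Euler's theorem and the binomial formula.

Sections \ref{sect:primes} and \ref{sect:adic} show that homeomorphisms respect prime ideals and adic topologies. These facts are known, and we give short direct proofs so that the argument is complete; we state them for Dedekind domains only for the sake of Theorem \ref{teor:iso}. Section \ref{sect:link} studies linked elements, and Section \ref{sect:Z} contains the two theorems.

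\section{Units and prime ideals}\label{sect:primes}
From now on, $R$ and $S$ are Dedekind domains that are not fields, and all ideals are nonzero. We write $U(R)$ for the group of units, $\Max(R)$ for the set of prime ideals, $V(x)$ for the finite set of primes containing $x\in R^\nz$, and $v_P(I)$ for the exponent of $P$ in the factorization of $I$. Cosets are understood to be intersected with $R^\nz$, and a bar denotes closure in $G(R)$. The coprime cosets $x+I$ form a base of neighborhoods of $x$.

The first part of the next lemma is the closure formula of \cite[Lemma 2.2]{bmt} and \cite[Lemma 15]{clp}.

\begin{lemma}\label{lemma:clos}
Let $a+I$ and $b+J$ be coprime cosets of $R$.
\begin{enumerate}[(a)]
\item\label{clos:one} A point $t\in R^\nz$ lies in $\overline{a+I}$ if and only if $t\equiv a\pmod{P^{v_P(I)}}$ for every prime $P$ not containing $t$.
\item\label{clos:two} Let $P$ be a prime and let $u\in R\setminus P$ satisfy $u\equiv a\pmod{P^{v_P(I)}}$ and $u\equiv b\pmod{P^{v_P(J)}}$. Then $u+P^k$ meets $\overline{a+I}\cap\overline{b+J}$ for every $k\geq1$.
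\end{enumerate}
\end{lemma}
\begin{proof}
\ref{clos:one} If $t\notin P$, then $t+P^{v_P(I)}$ is a neighborhood of $t$, and it can meet $a+I$ only if the congruence holds. Conversely, suppose that all the congruences hold, and let $t+I'$ be a coprime coset. Every prime power dividing $I+I'$ contains $t-a$; hence $t-a\in I+I'$, and $t+I'$ meets $a+I$.

\ref{clos:two} We may assume $k\geq v_P(IJ)$. By the Chinese remainder theorem, some $t\in u+P^k$ lies in all the primes other than $P$ that divide $IJ$. By \ref{clos:one}, $t$ is in both closures.
\end{proof}

The idea of detecting prime divisors by intersecting closures of neighborhoods comes from \cite[Section 5]{bmt}. We use it in the following form, where the second condition is an inclusion between two filters of the kind considered in \cite{kirch}.

\begin{lemma}\label{lemma:triple}
For distinct $x,y,z\in R^\nz$, the following are equivalent:
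\begin{enumerate}[(i)]
\item\label{triple:V} $V(y)\cup V(z)\subseteq V(x)$;
\item\label{triple:top} for every neighborhood $A$ of $x$ there are neighborhoods $B$ of $y$ and $C$ of $z$ with $\overline{B}\cap\overline{C}\subseteq\overline{A}$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{triple:V} $\Longrightarrow$ \ref{triple:top} We may assume that $A=x+I$ is a coprime coset; then $I$ is coprime with $y$ and $z$. Choose $k\geq1$ such that $y-z\notin P^k$ for all primes $P\supseteq I$, and set $B:=y+I^k$ and $C:=z+I^k$. A point $t\in\overline{B}\cap\overline{C}$ lies in every prime $P\supseteq I$, since otherwise Lemma \ref{lemma:clos}\ref{clos:one} would give $y\equiv t\equiv z\pmod{P^k}$. By the same lemma, $t\in\overline{A}$.

\ref{triple:top} $\Longrightarrow$ \ref{triple:V} If \ref{triple:V} fails, by symmetry we may assume that a prime $P$ contains $y$ but not $x$. Choose $u\in R\setminus P$ different from $x$, taking $u=z$ if $z\notin P$. Choose $k$ such that $u-x\notin P^k$, and set $A:=x+P^k$. If $y+I$ and $z+J$ are coprime cosets, then $v_P(I)=0$, and either $v_P(J)=0$ or $u=z$. By Lemma \ref{lemma:clos}\ref{clos:two}, $\overline{y+I}\cap\overline{z+J}$ meets $u+P^k$, which is an open set disjoint from $A$. Thus \ref{triple:top} fails.
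\end{proof}

We can now recover \cite[Propositions 2.5(b) and 2.7]{spirito}, together with the invariance of units \cite[Theorem 13]{clp}.

\begin{prop}\label{prop:sigma}
Let $h:G(R)\longrightarrow G(S)$ be a homeomorphism.
\begin{enumerate}[(a)]
\item\label{sigma:V} $V(y)\subseteq V(x)$ if and only if $V(h(y))\subseteq V(h(x))$. In particular, $h(U(R))=U(S)$.
\item\label{sigma:bij} If $R$ and $S$ have torsion class group, there is a bijection $\sigma:\Max(R)\longrightarrow\Max(S)$ such that $V(h(x))=\sigma(V(x))$ for all $x\in R^\nz$.
\end{enumerate}
\end{prop}
\begin{proof}
\ref{sigma:V} Set $D(x):=\{y\mid V(y)\subseteq V(x)\}$. By symmetry, it suffices to prove that $h(D(x))\subseteq D(h(x))$. If $|D(x)|\geq3$, this follows by applying Lemma \ref{lemma:triple} to the triples $x,y,z$ of distinct points of $D(x)$, because $h$ preserves condition \ref{triple:top}. As the same holds for $h^{-1}$, we see also that $|D(x)|\geq3$ if and only if $|D(h(x))|\geq3$.

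Any $x$ with $|D(x)|\leq2$ is a unit, since $D(x)$ contains all powers of $x$. In this case each $y\in D(x)$ has $D(y)=D(x)$, so $|D(h(y))|\leq2$; thus $h(y)$ is a unit and lies in $D(h(x))$. Finally, $h(U(R))=U(S)$ because the units are the points that belong to every $D(x)$.

\ref{sigma:bij} Each prime has a principal power, so every finite set of primes has the form $V(x)$. By \ref{sigma:V}, $V(x)\mapsto V(h(x))$ is an order isomorphism between the finite subsets of $\Max(R)$ and those of $\Max(S)$. It restricts to a bijection $\{P\}\mapsto\{\sigma(P)\}$ between the minimal nonempty sets, and $\{P\}\subseteq V(x)$ if and only if $\{\sigma(P)\}\subseteq V(h(x))$.
\end{proof}

\section{The adic topologies}\label{sect:adic}
The \emph{$P$-adic topology} is the Hausdorff topology whose basic open sets are the cosets of the powers of $P$. The next result is \cite[Theorem 3.3]{spirito}, and the argument is a condensed version of the one given there.

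\begin{prop}\label{prop:adic}
In the situation of Proposition \ref{prop:sigma}\ref{sigma:bij}, for every prime $P$ the map $h$ restricts to a homeomorphism from $R\setminus P$, with the $P$-adic topology, onto $S\setminus\sigma(P)$, with the $\sigma(P)$-adic topology.
\end{prop}
\begin{proof}
Fix $k\geq1$, and for $y\in R\setminus P$ let $f(y)$ be the class of $h(y)$ modulo $\sigma(P)^k$. These classes are open in $G(S)$, so $f$ is locally constant for the Golomb topology on the open set $R\setminus P$.

Given $x\in R\setminus P$, choose a coprime coset $x+I$, with $I\subseteq P$, on which $f$ is constant. Let $y\in x+P^{v_P(I)}$, and choose in the same way a coset $y+J$. Lemma \ref{lemma:clos}\ref{clos:two}, with $u=y$, gives a point $t\notin P$ in the closure of both cosets. Since $f$ is constant near $t$, we get $f(x)=f(t)=f(y)$. Hence $h(x+P^{v_P(I)})\subseteq h(x)+\sigma(P)^k$. This proves that $h$ is continuous, and the same argument applies to $h^{-1}$.
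\end{proof}

In $\Z$, we identify prime ideals with prime numbers. We shall need the following standard fact.

\begin{lemma}\label{lemma:dense}
Let $\ell$ be a prime number and let $b=1+\ell^ec$, where $\ell^e>2$ and $\ell\nmid c$. Then the powers of $b$ are $\ell$-adically dense in $1+\ell^e\Z$.
\end{lemma}
\begin{proof}
By the binomial formula and induction, $b^{\ell^j}=1+\ell^{e+j}c_j$ with $\ell\nmid c_j$. Thus $b$ has order $\ell^j$ modulo $\ell^{e+j}$, and its powers fill the $\ell^j$ classes modulo $\ell^{e+j}$ contained in $1+\ell^e\Z$.
\end{proof}

\section{The groups $L_q(p,\ell)$}\label{sect:link}
Let $q,p,\ell$ be distinct prime numbers. We set
\begin{equation*}
\Gamma_q:=\{\pm q^n\mid n\in\Z\}\quad\text{and}\quad\pow{q}:=\{\pm q^n\mid n\geq0\}.
\end{equation*}
Angle brackets denote generated subgroups of the multiplicative group $\Gamma_q$, and $\phi$ is Euler's function.

\begin{defin}
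We say that $x,y\in\pow{q}$ are \emph{$(p,\ell)$-linked} if some sequence in $\pow{q}$ converges $p$-adically to $x$ and $\ell$-adically to $y$.
\end{defin}

For $m$ coprime with $q$, let $\Gamma_q(m)$ be the kernel of the reduction map $\Gamma_q\longrightarrow U(\Z/m\Z)$. The index of the product $\Gamma_q(p^k)\Gamma_q(\ell^k)$ in $\Gamma_q$ divides both $\phi(p^k)=(p-1)p^{k-1}$ and $\phi(\ell^k)=(\ell-1)\ell^{k-1}$, and therefore it divides $(p-1)(\ell-1)$. These products decrease as $k$ grows, so they are eventually constant. We call their final value $L_q(p,\ell)$; thus, for all large $k$,
\begin{equation}\label{eq:index}
[\Gamma_q:L_q(p,\ell)]\quad\text{divides}\quad\gcd\bigl(\phi(p^k),\phi(\ell^k)\bigr).
\end{equation}

\begin{prop}\label{prop:link}
Two elements $x,y\in\pow{q}$ are $(p,\ell)$-linked if and only if $x/y\in L_q(p,\ell)$. In particular, being $(p,\ell)$-linked is an equivalence relation on $\pow{q}$ with exactly $[\Gamma_q:L_q(p,\ell)]$ classes.
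\end{prop}
\begin{proof}
The elements are linked if and only if, for every $k$, the set $x\Gamma_q(p^k)\cap y\Gamma_q(\ell^k)$ meets $\pow{q}$. This set is nonempty exactly when $x/y\in\Gamma_q(p^k)\Gamma_q(\ell^k)$, and then it is a coset of a subgroup of finite index. Both claims now follow because every coset of a subgroup of finite index $d$ meets $\pow{q}$, being stable under multiplication by $q^d$.
\end{proof}

We only have to compute with $q=2$.

\begin{lemma}\label{lemma:two}
The groups $L_2(p,\ell)$ have the following properties.
\begin{enumerate}[(a)]
\item\label{two:sign} $L_2(7,23)=\langle2\rangle$ and $L_2(3,11)=\langle-2\rangle$.
\item\label{two:odd} If $\ell$ is an odd prime and $p$ is a prime factor of $2^\ell-1$, then $p>\ell$ and $\langle2^\ell\rangle\subseteq L_2(p,\ell)\subseteq\langle-1,2^\ell\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{two:sign} Modulo $7$ and modulo $23$, the number $2$ is a square (of $3$ and of $5$, respectively), while $-1$ is not. Hence no number $-2^n$ is congruent to $1$ modulo either prime, and $L_2(7,23)\subseteq\langle2\rangle$. Likewise, modulo $3$ and modulo $11$ the number $-2$ is a square (of $1$ and of $3$) while $-1$ is not, so $L_2(3,11)\subseteq\langle-2\rangle$. The groups $\langle2\rangle$ and $\langle-2\rangle$ have index $2$, and in both cases the greatest common divisor in \eqref{eq:index} is $2$. Thus the inclusions are equalities.

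\ref{two:odd} The order of $2$ modulo $p$ is $\ell$, so $p>\ell$. Fix a large $k$. Since $2^\ell\equiv1\pmod p$, we have $2^{\ell p^{k-1}}\in\Gamma_2(p^k)$; by Euler's theorem, $2^{(\ell-1)\ell^{k-1}}\in\Gamma_2(\ell^k)$. The greatest common divisor of the two exponents is $\ell$, and so $2^\ell\in L_2(p,\ell)$.

For the second inclusion, we check that $\ell\mid n$ whenever $\pm2^n$ lies in $\Gamma_2(p^k)$ or in $\Gamma_2(\ell^k)$. In the first case $2^{2n}\equiv1\pmod p$, so the odd prime $\ell$ divides $2n$. In the second case, the order of $4$ modulo $\ell^k$ divides both $n$ and $(\ell-1)\ell^{k-1}$. It does not divide $\ell-1$ once $\ell^k>4^{\ell-1}$, and hence it is a multiple of $\ell$.
\end{proof}

\section{The Golomb space of $\Z$}\label{sect:Z}
The proof below first identifies each prime by counting classes, and then shows that consecutive powers of $2$ remain consecutive. Both steps have counterparts for the Kirch topology \cite{kirch,stelmakh}, where they are carried out with filters instead of linked elements.

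\begin{teor}\label{teor:main}
The space $G(\Z)$ has exactly two self-homeomorphisms, namely $x\mapsto x$ and $x\mapsto-x$.
\end{teor}
\begin{proof}
Both maps permute the coprime cosets, so they are homeomorphisms. Let $h$ be any self-homeomorphism, and let $\sigma$ be the permutation of the primes given by Proposition \ref{prop:sigma}. Since $h(1)=\pm1$, we may change the sign of $h$ and assume that $h(1)=1$; we must show that $h$ is the identity.

By Proposition \ref{prop:sigma}, $h$ maps $\pow{2}$ onto $\pow{\sigma(2)}$. By Proposition \ref{prop:adic}, for all $x,y\in\pow{2}$ and all distinct odd primes $p,\ell$,
\begin{equation}\label{eq:transport}
x,y\text{ are $(p,\ell)$-linked}\iff h(x),h(y)\text{ are $(\sigma(p),\sigma(\ell))$-linked}.
\end{equation}

\emph{The permutation $\sigma$ is the identity.} Let $\ell$ be an odd prime and $p$ a prime factor of $2^\ell-1$. By \eqref{eq:transport} and Proposition \ref{prop:link},
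\begin{equation*}
[\Gamma_2:L_2(p,\ell)]=[\Gamma_{\sigma(2)}:L_{\sigma(2)}(\sigma(p),\sigma(\ell))].
\end{equation*}
The left side is a multiple of $\ell$ by Lemma \ref{lemma:two}\ref{two:odd}. By \eqref{eq:index}, the right side divides $\phi(\sigma(\ell)^k)$ for large $k$, so it has no prime factor larger than $\sigma(\ell)$. Hence $\sigma(\ell)\geq\ell$, an inequality which is trivial for $\ell=2$. The same argument for $h^{-1}$ gives $\sigma^{-1}(\ell)\geq\ell$ for all primes $\ell$, and so $\sigma$ is the identity.

\emph{The map $h$ fixes the powers of $2$.} Let $n\geq0$ and set $\rho:=h(2^{n+1})/h(2^n)\in\Gamma_2$. By \eqref{eq:transport} and Proposition \ref{prop:link}, a group $L_2(p,\ell)$ contains $\rho$ if and only if it contains $2$. We apply this to the groups of Lemma \ref{lemma:two}. From $L_2(7,23)=\langle2\rangle$ we get $\rho=2^e$ for some $e\in\Z$. Since $L_2(3,11)$ contains $4$ but not $2$, the exponent $e$ is odd. For each odd prime $\ell$, the group in part \ref{two:odd} contains $2^\ell$ but not $2$, and so $\ell\nmid e$. Therefore $e=\pm1$.

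Thus, if $h$ fixes $1,2,\ldots,2^n$, then $h(2^{n+1})$ is either $2^{n+1}$ or $2^{n-1}$. The latter is not an integer if $n=0$, and is already the image of $2^{n-1}$ if $n>0$. By induction, $h(2^n)=2^n$ for all $n\geq0$.

\emph{The map $h$ fixes every point.} By Lemma \ref{lemma:dense}, the numbers $4^n$ are $3$-adically dense in $1+3\Z$, and so the numbers $2\cdot4^n$ are $3$-adically dense in $2+3\Z$. By Proposition \ref{prop:adic}, $h$ is the identity on $\Z\setminus3\Z$. Finally, let $x$ be a nonzero multiple of $3$, and take a prime $p\nmid x$. The numbers $x+p^k$, for $k\geq1$, are not divisible by $3$, so they are fixed by $h$; moreover, they converge $p$-adically to $x$. By Proposition \ref{prop:adic} again, $h(x)=x$.
\end{proof}

The same proof gives the rigidity of the Golomb space on $\Z^+$ \cite[Theorem 1]{bst}. Indeed, the solutions of all the congruences in Sections \ref{sect:primes} and \ref{sect:adic} can be taken positive, and one drops the signs from $\Gamma_q$ and $\pow{q}$. The groups of Lemma \ref{lemma:two} then become $\langle2\rangle$, $\langle4\rangle$ and $\langle2^\ell\rangle$, and the rest is unchanged.

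We close with the second theorem of \cite{spirito}. The reduction to quadratic rings follows the original, while the last step is replaced by a count of residue classes. We use three classical facts on a number field $K$ with ring of integers $\mathcal{O}_K$ (see \cite[Chapters I and III]{neukirch}): the class group of $\mathcal{O}_K$ is finite; $U(\mathcal{O}_K)$ is infinite if $[K:\Q]>2$; and if $[K:\Q]=2$, then $p\mathcal{O}_K$ is the square of a prime ideal for some prime number $p$.

\begin{teor}\label{teor:iso}
If the quotient field $K$ of a Dedekind domain $R$ is algebraic over $\Q$ and $G(R)$ is homeomorphic to $G(\Z)$, then $R=\Z$.
\end{teor}
\begin{proof}
Let $h:G(\Z)\longrightarrow G(R)$ be a homeomorphism. By Proposition \ref{prop:sigma}\ref{sigma:V}, $U(R)=\{\pm1\}$. Since $R$ contains all the algebraic integers of $K$, every number field inside $K$ has degree at most $2$, and so $[K:\Q]\leq2$. Let $x\in R^\nz$. As the class group of $\mathcal{O}_K$ is finite, we can write $x^n=r/s$ with $n\geq1$ and $r\mathcal{O}_K+s\mathcal{O}_K=\mathcal{O}_K$. Then $1/s\in x^n\mathcal{O}_K+\mathcal{O}_K\subseteq R$, so $s=\pm1$ and $x$ is an algebraic integer. Hence $R=\mathcal{O}_K$, and Proposition \ref{prop:sigma}\ref{sigma:bij} provides a bijection $\sigma$.

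Suppose that $[K:\Q]=2$. Choose $p$ with $pR=P^2$, write $P=\sigma(\ell)$, and take a prime number $q\neq\ell$. Then $h(\pow{q})=\{\pm a^n\mid n\geq0\}$, where $a$ generates the least positive power of $\sigma(q)$ that is principal. By Lemma \ref{lemma:dense}, applied to $b=q^{\phi(\ell^2)}$, the $\ell$-adic closure of $\pow{q}$ contains a coset $1+\ell^e\Z$. By Proposition \ref{prop:adic}, the $P$-adic closure of $h(\pow{q})$ contains a coset of some $p^jR$. Thus the numbers $\pm a^n$ represent at least $p^{2(k-j)}$ classes modulo $p^kR$, for every $k\geq j$.

On the other hand, $a\notin P$, so $a^d\equiv1\pmod{pR}$ for some $d\geq1$. Then $a^{dp^{k-1}}\equiv1\pmod{p^kR}$, and the numbers $\pm a^n$ represent at most $2dp^{k-1}$ classes. For large $k$ this is a contradiction. Therefore $K=\Q$ and $R=\Z$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{bmt}
Taras Banakh, Jerzy Mioduszewski, and S{\l}awomir Turek.
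\newblock On continuous self-maps and homeomorphisms of the {G}olomb space.
\newblock {\em Comment. Math. Univ. Carolin.}, 59(4):423--442, 2018.

\bibitem{bst}
Taras Banakh, Dario Spirito, and S{\l}awomir Turek.
\newblock The {G}olomb space is topologically rigid.
\newblock {\em Comment. Math. Univ. Carolin.}, 62(3):347--360, 2021.

\bibitem{kirch}
Taras Banakh, Yaryna Stelmakh, and S{\l}awomir Turek.
\newblock The {K}irch space is topologically rigid.
\newblock {\em Topology Appl.}, 304:107782, 2021.

\bibitem{brown}
Morton Brown.
\newblock A countable connected {H}ausdorff space.
\newblock {\em Bull. Amer. Math. Soc.}, 59:367, 1953. Abstract 423.

\bibitem{clp}
Pete~L. Clark, Noah Lebowitz-Lockard, and Paul Pollack.
\newblock A note on {G}olomb topologies.
\newblock {\em Quaest. Math.}, 42(1):73--86, 2019.

\bibitem{golomb}
Solomon~W. Golomb.
\newblock A connected topology for the integers.
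\newblock {\em Amer. Math. Monthly}, 66:663--665, 1959.

\bibitem{meng}
Yifan Meng.
\newblock Rigidity and homeomorphism groups of arithmetic progression topologies.
\newblock Preprint, arXiv:2611.37289, 2026.

\bibitem{neukirch}
J\"urgen Neukirch.
\newblock {\em Algebraic Number Theory}, volume 322 of {\em Grundlehren der Mathematischen Wissenschaften}.
\newblock Springer-Verlag, Berlin, 1999.

\bibitem{spirito}
Dario Spirito.
\newblock The {G}olomb topology on a {D}edekind domain and the group of units of its quotients.
\newblock {\em Topology Appl.}, 273:107101, 2020.
\newblock Results are numbered as in the preprint of June 2019, arXiv:1906.09922.

\bibitem{stelmakh}
Yaryna Stelmakh.
\newblock Homeomorphisms of the space of non-zero integers with the {K}irch topology.
\newblock Preprint, arXiv:2101.04676, 2021.

\end{thebibliography}
\end{document}
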